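\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\disc}{\mathfrak{d}}
\newcommand{\Dc}{D_\natural}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
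\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Large $N$ geometric transitions for threefold flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the genus zero Dijkgraaf-Vafa conjecture, as an identity of perturbative expansions, for every flop of a smooth threefold. The branes wrapping the flopping curves carry a multi-matrix model, for which no reduction to eigenvalues is known in general. We show that the solutions of its planar loop equations deform the contracted singularity, and that together with the couplings they produce a versal family. The periods of this family over compact cycles are the filling fractions and the derivatives of the planar free energy.

The deformation is built from the planar limit of the noncommutative Batalin-Vilkovisky operator, by a construction that applies to any symmetric quiver with potential.
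\end{abstract}

\maketitle

\section{Introduction}

The gauge theory carried by $N$ coincident branes is expected to turn, as $N$ grows, into a geometry from which the branes have disappeared. The basic instance is the geometric transition. One wraps branes on contractible rational curves in a Calabi-Yau threefold, and the dual geometry is obtained by contracting the curves and smoothing the singularity. The gauge theory is then a matrix model, and Dijkgraaf and Vafa \cite{DV1,DV2} conjectured that its sum over planar diagrams is computed by the periods of the smoothing. The aim of this paper is to prove this for every flop of a smooth threefold.

Our tool is the noncommutative Batalin-Vilkovisky (BV) formalism, with which Ginot, Gwilliam, Hamilton and Zeinalian \cite{GGHZ} quantized the Loday-Quillen-Tsygan theorem. They show that one noncommutative object governs the brane gauge theories of all ranks, and they interpret this as a version of gauge-string duality. We show that the planar limit of that object produces the dual threefold itself.

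The result can be read in two ways. For a physicist, it derives the backreacted geometry and its special geometry from the loop equations, with no spectral curve. For an algebraic geometer, it recovers the versal deformation of a flopping singularity, including the smoothings that destroy the resolution, from the quiver with potential of the resolution.

The conjecture is well understood for one-matrix models \cite{CIV,DV1} and for ADE quiver models \cite{CKV,DV2}, where both sides reduce to a curve. Ferrari \cite{Fer} proposed it as a method for solving genuinely multi-matrix models, tested it on a family containing Laufer's flop, and emphasized that there was no general proof. The idea of reading the deformed threefold off a probe brane in the matrix model is Berenstein's \cite{Ber1,Ber2}, who checked it in examples and left it as a conjecture. The relations that we impose on the probe are a form of the generalized Konishi anomaly \cite{CDSW}. Planar corrections to the differential on mesons are used by Gaiotto, L\'opez-Raven, Silverans and Zeng \cite{GLSZ} to construct duals of chiral algebras, and backreacted Calabi-Yau categories are conjectured by Ulmer \cite{Ulm}. The Poisson structure that the intersection form defines on the base of a versal deformation is due to Varchenko and Givental \cite{VG}.

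\subsection{What is the matrix model of a flop?}

By a \emph{flop} we mean a small projective resolution $Y\to X=\Spec R$ of a complete local isolated Gorenstein threefold singularity over $\CC$. The exceptional fiber is a union of $\rho\geq1$ rational curves $C_i$, $i\in I$. By theorems of Van den Bergh, $Y$ is derived equivalent to the Jacobi algebra $\Lambda$ of a quiver $Q$ with potential $W_0$. We fix any such presentation. The vertex set is $\{0\}\sqcup I$, and the idempotent $e$ of the vertex $0$ satisfies $e\Lambda e=R$.

Deleting the vertex $0$ leaves a quiver $Q_I$ with potential, which encodes the cyclic $A_\infty$-algebra of the branes $\cO_{C_i}(-1)$. Its Jacobi algebra is the finite-dimensional \emph{contraction algebra} $\bar\Lambda=\Lambda/\Lambda e\Lambda$ of Donovan and Wemyss \cite{DW}. Choose cycles $w_1,\dots,w_n$ in $Q_I$ forming a basis of $\bar\Lambda/[\bar\Lambda,\bar\Lambda]$, the first $\rho$ being the trivial paths. The brane gauge theory is the matrix model
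\begin{equation}\label{eqn_model}
\mathcal{Z}=\frac1{\vol G}\int e^{-\tr W/\hbar},\qquad W=W_0+\sum_{j=1}^n g_jw_j.
\end{equation}
The integral is over representations of $Q_I$ of a fixed dimension vector, and $G$ is the corresponding product of unitary groups. In the 't~Hooft limit the expectation values $\tau(p)=\hbar\langle\tr p\rangle$ satisfy the \emph{planar loop equations}
\begin{equation}\label{eqn_loop}
\tau(p\,\partial_aW)=\sum_{p=p'ap''}\tau(p')\tau(p'')
\end{equation}
for each arrow $a$ and each path $p$ parallel to it.

These models can be far from the classically solvable ones. For example, the contraction algebras of flops of length three include the Jacobi algebras of the two-matrix potentials $x^3+xy^3+y^k$, $k\geq5$, see \cite{BW}. Our results hold for flops of every length, with any number of curves, and need no quasi-homogeneity.

\subsection{How does a gauge theory deform a threefold?}

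We treat the vertex $0$ as a probe. Let $(\Gamma,d)$ be the Ginzburg dg algebra of $(Q,W)$, in which each arrow $a$ has an antifield $a^*$. Given a trace $\tau$, let $\Delta_\tau$ be the operator that deletes a pair $a,a^*$ from a path and applies $\tau$ to the cycle enclosed between them.

\begin{mainthm}\label{thm_A}
Let $Q$ be any symmetric quiver with vertex set $\{0\}\sqcup I$ and $W$ any potential. If $\tau$ solves the planar loop equations on $Q_I$, then $D=d-\Delta_\tau$ is a square-zero derivation of the algebra $e\Gamma e$.
\end{mainthm}

We call $R_\tau=H_0(e\Gamma e,D)$ the \emph{backreacted algebra}.

\begin{example}
Take loops $z$ at $0$ and $y$ at $1$, arrows $a_1,a_2\colon0\to1$ and $b_1,b_2\colon1\to0$, and
\[ W=z(a_1b_1-a_2b_2)-a_1yb_1+a_2yb_2+V(y)-V(z). \]
The gauge theory is the one-matrix model with potential $V$. Put $m_{ij}=a_ib_j$. We have
\begin{align*}
D(b_1^*y^kb_1)&=z\,a_1y^kb_1-a_1y^{k+1}b_1-\tau(y^k),\\
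D(a_1y^*b_1)&=a_1V'(y)b_1-m_{11}^2+m_{12}m_{21}.
\end{align*}
Hence in $R_\tau$,
\[ m_{12}m_{21}=m_{11}^2-V'(z)m_{11}+\tau\Big(\frac{V'(z)-V'(y)}{z-y}\Big). \]
This is the threefold of Dijkgraaf and Vafa. For $V=y^2/2$, the vanishing of the right-hand side is the equation for the Stieltjes transform of Wigner's semicircle law.
\end{example}

\begin{mainthm}\label{thm_B}
Let $Y\to X$ be a flop, and let $\cO=\CC[[g_1,\dots,g_n,x_1,\dots,x_n]]$.
\begin{enumerate}
\item The planar loop equations have a unique solution $\tau$, with values in the maximal ideal of $\cO$, such that $\tau(w_j)=x_j$.
\item One can add to $W$ a counterterm made of cycles through the vertex $0$, which does not change the matrix model, so that $R_\tau$ is a commutative flat deformation of $R$. It carries a natural relative volume form $\Omega$.
\item The family $\Spec R_\tau\to\Spec\cO$ is a versal deformation of $X$.
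\end{enumerate}
\end{mainthm}

\subsection{Gauge-string duality in genus zero}

For generic couplings, the equations of motion of the matrix model have exactly $n$ irreducible solutions $V_1,\dots,V_n$, and the fiber over $x=0$ has $n$ corresponding nodes. Expand \eqref{eqn_model} around $\bigoplus V_k^{\oplus N_k}$. The planar free energy $F$ is a function of $g$ and of the \emph{filling fractions} $S_k=\hbar N_k$, and so are the expectation values $x_j$. On the geometric side, the nodes have vanishing cycles $A_1,\dots,A_n$ in the Milnor fiber of $X$.

\begin{mainthm}\label{thm_C}
Let $Y\to X$ be a flop. After orienting the $A_k$ suitably and multiplying $\Omega$ by a nonzero constant,
\[ \int_{A_k}\Omega=2\pi i\,S_k,\qquad
\int_\gamma\Omega=\sum_{k=1}^n\langle\gamma,A_k\rangle\frac{\partial F}{\partial S_k}+\ell_\gamma(S) \]
for every $3$-cycle $\gamma$ in the Milnor fiber. Here $\langle-,-\rangle$ is the intersection form and $\ell_\gamma$ is a linear form with constant coefficients.
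\end{mainthm}

The term $\ell_\gamma$ is unavoidable, since one may add vanishing cycles to $\gamma$. We prove the first identity locally at the nodes and deduce the second from it by monodromy. Couplings and expectation values are conjugate for a Poisson bracket on $\cO$ in which the filling fractions commute. The monodromy group of $X$ is large enough that such a bracket must be proportional to the intersection form.

The scope of the theorem is as follows. The identities are between expansions in the $S_k$, with the couplings treated formally, and we make no claim about convergence. We do not treat the noncompact cycles, whose periods depend on a cutoff, or the amplitudes of higher genus.

\subsection{Layout of the paper}

Section \ref{sec_planar} develops the planar BV operator and proves Theorem \ref{thm_A}. In Section \ref{sec_flops} we use the cyclic homology of a flop to solve the loop equations. Section \ref{sec_threefold} constructs the deformed threefold and completes the proof of Theorem \ref{thm_B}. Section \ref{sec_nodes} introduces the matrix integral and computes the periods over vanishing cycles. Section \ref{sec_special} computes the remaining periods.

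\subsection{Notation and conventions}

Gradings are homological and paths are composed from left to right. The trivial path at a vertex $i$ is $e_i$, and $e=e_0$. A quiver is \emph{symmetric} if it has as many arrows $i\to j$ as $j\to i$. Path algebras, tensor products, commutator subspaces, differential forms and Hochschild complexes are completed, and linear maps are continuous. Until Section \ref{sec_versal}, $\cO$ denotes any complete local noetherian $\CC$-algebra with residue field $\CC$, and $\m$ is its maximal ideal. We extend scalars to $\cO$ without changing notation.

\section{The noncommutative BV formalism in the planar limit}\label{sec_planar}

In this section $Q$ is any finite symmetric quiver with vertex set $\{0\}\sqcup I$. We define the planar BV operator, compute its square, and describe how it transforms under changes of variables.

\subsection{Ginzburg algebras}

Let $\Gamma$ be the completed path algebra on the following \emph{letters}: the arrows $a$ of $Q$ in degree $0$, opposite arrows $a^*$ in degree $1$, and a loop $t_i$ of degree $2$ at each vertex. Put
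\[ \cR=e\Gamma e,\qquad \cN=\Gamma/[\Gamma,\Gamma]. \]
The cyclic words through the vertex $0$ span a subspace $\cN(\cR)=\cR/[\cR,\cR]$ of $\cN$. We write $\bar\cN$ for the quotient.

The cyclic derivative of a word $y$ of degree at most one is $\partial_zy=\sum_{y=pzq}qp$. Elements $w\in\cN_0$ and $\zeta\in\cN_1$ have Hamiltonian derivations, which kill the $e_i$ and $t_i$ and satisfy
\[ \theta_w(a)=0,\quad\theta_w(a^*)=\partial_aw,\qquad \theta_\zeta(a)=\partial_{a^*}\zeta,\quad\theta_\zeta(a^*)=-\partial_a\zeta. \]
A potential $W\in\cN_0$ defines the Ginzburg differential \cite{Gin},
\[ da=0,\qquad da^*=\partial_aW,\qquad dt_i=\sum_ae_i(aa^*-a^*a)e_i. \]
For $\zeta,\eta\in\cN_1$ we have the standard identities of the necklace bracket,
\begin{equation}\label{eqn_necklace}
\theta_\zeta(w)=\theta_w(\zeta)\ \text{in }\cN_0,\qquad[\theta_\zeta,\theta_\eta]=\theta_{\theta_\zeta\eta},\qquad[\theta_\zeta,d]=\theta_{d\zeta}.
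\end{equation}

\subsection{Planar states}

\begin{defi}
A \emph{trace} is an $\cO$-linear map $\tau\colon\Gamma\to\cO$ that vanishes in positive degrees, on commutators and on $\Gamma e\Gamma$. For a path $y$ we put
\[ \Delta_\tau y=\sum_{y=pzuz'q}(-1)^{|p|}\tau(u)\,pq, \]
where the sum is over factorizations with $\{z,z'\}=\{a,a^*\}$ for some arrow $a$. We call such a term a \emph{contraction} of $z$ with $z'$. Put $D=d-\Delta_\tau$ and $L=\tau\circ D$. We call $\tau$ a \emph{planar state} if $L=0$.
\end{defi}

The functional $L$ is supported in degree one and factors through $\bar\cN_1$. The equation $L(pa^*)=0$ is the loop equation \eqref{eqn_loop}.

\begin{rem}
In \cite{GGHZ} the noncommutative BV Laplacian is the sum of a cobracket, which cuts a cyclic word in two, and a bracket, which joins two words. Taking traces of matrices carries it to the usual BV Laplacian in every rank. When traces are normalized by $\hbar$, the joining term is suppressed by $\hbar^2$. A planar state is therefore a multiplicative cocycle for what remains. The operator $\Delta_\tau$ is the cutting term on open strings, with the detached closed string replaced by its expectation value.
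\end{rem}

\subsection{The backreaction}

\begin{lemma}\label{lem_square}
For any trace $\tau$ and any path $y$,
\[ D^2y=\sum_{y=pt_iq}\big(\tau(q)p-\tau(p)q\big)+\sum_{y=pzuz'q}\pm L(u)\,pq. \]
\end{lemma}

\begin{proof}
Write $\Delta=\Delta_\tau$, so that $D^2=\Delta^2-d\Delta-\Delta d$. Terms in which the two operations act on disjoint parts of $y$ cancel in pairs, because both operations are odd.

Next consider the terms in which the first operation acts inside the word $u$ enclosed by the second, where $y=pzuz'q$. They contribute $(-1)^{|z|}\tau(\Delta u-du)\,pq$. This gives the second sum.

The remaining terms are those of $\Delta d$ in which a letter created by $d$ is contracted. Suppose first that it comes from some $da^*$, so that it is contracted with an old starred letter. A factorization $y=p\,a^*ub^*q$ and a monomial $aw'bw''$ of $W$ give two such terms. Applying $d$ to $a^*$ gives $\tau(w''u)\,pw'q$, and applying it to $b^*$ gives $-\tau(uw'')\,pw'q$. These cancel.

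Suppose now that $y=pt_iq$ and that the new letter comes from $dt_i$. The contractions of the two new letters with each other sum to zero because $Q$ is symmetric. Write $p=z_1\cdots z_m$, and put
\[ P_r=\tau(z_{r+1}\cdots z_m)\,z_1\cdots z_r\,q,\qquad0\leq r\leq m. \]
If $z_r=a$, then contracting it with the $a^*$ in $aa^*$ gives $P_{r-1}$, by cyclicity of $\tau$, and contracting it with the $a^*$ in $-a^*a$ gives $-P_r$. If $z_r=a^*$, we get $-P_r$ alone, and $P_{r-1}=0$. So every letter of $p$ other than a $t_j$ contributes $P_{r-1}-P_r$. The total is
\[ \tau(p)q-\tau(e_i)pq+\sum_{p=p't_iu}\tau(u)\,p't_iq. \]
In the same way the letters of $q$ contribute
\[ \tau(e_i)pq-\tau(q)p-\sum_{q=ut_iq'}\tau(u)\,pt_iq'. \]
When we sum over all occurrences of the $t_i$ in $y$, the last sums in these two displays cancel each other. What is left, with the sign of $-\Delta d$, is the first sum in the lemma.
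\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_A}]
A contraction that encloses the vertex $0$ is zero. Hence $D$ satisfies the Leibniz rule for any product of paths that meet at $0$, and it is a derivation of $\cR$. For $y\in\cR$ the first sum in Lemma \ref{lem_square} vanishes, since $p$ begins and $q$ ends at $0$. The second vanishes since $L=0$.
\end{proof}

\subsection{Changes of variables}

Let $\tau$ be a planar state. For $\zeta\in\cN_1$ put
\[ \nabla_\tau\zeta=\sum_{\zeta=aua^*v}\big(\tau(u)v+\tau(v)u\big),\qquad\Dc\zeta=d\zeta-\nabla_\tau\zeta. \]
On $\cN_1(\cR)$ the map $\Dc$ is induced by $D$. A first-order variation $(w,\sigma)$ of the pair $(W,\tau)$ changes $D$ by $\theta_w-\Delta_\sigma$. It preserves the loop equations if and only if
\begin{equation}\label{eqn_linear}
\sigma(\Dc\eta)+\tau(\theta_\eta w)=0\qquad\text{for all }\eta\in\cN_1.
\end{equation}

\begin{lemma}\label{lem_gauge}
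For $\zeta\in\cN_1$ we have
\[ [\theta_\zeta,D]=\theta_{\Dc\zeta}+\Delta_{\tau\circ\theta_\zeta}, \]
and the variation $(\Dc\zeta,-\tau\circ\theta_\zeta)$ satisfies \eqref{eqn_linear}. If $\zeta\in\cN_1(\cR)$, then $\tau\circ\theta_\zeta=0$.
\end{lemma}

\begin{proof}
By \eqref{eqn_necklace}, the formula amounts to
\[ \Delta_\tau\theta_\zeta=\theta_\zeta\Delta_\tau+\Delta_{\tau\circ\theta_\zeta}-\theta_{\nabla_\tau\zeta}. \]
The three terms on the right account for the cases in which $\theta_\zeta$ acts outside the contracted interval, acts on the enclosed word, or creates both contracted letters. In the remaining terms it creates just one of them, and these cancel in pairs as follows.

A subword $aub^*$ and a monomial $bv'a^*v''$ of $\zeta$ give $\tau(v'u)v''$ by acting on $a$, and $-\tau(uv')v''$ by acting on $b^*$. The case of $a^*ub$ is symmetric. A subword $a^*ub^*$ and a monomial $bv'av''$ with $|v''|=1$ give the same two terms, the relative sign now coming from $v''$.

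For the second claim, apply $\tau$ to the formula and use $\tau\circ D=0$. With $(w,\sigma)$ the given variation, we find $\sigma\circ D+\tau\circ(\theta_w-\Delta_\sigma)=0$, which is \eqref{eqn_linear}. The last claim holds because the cyclic derivatives of a word through $0$ lie in $\Gamma e\Gamma$.
\end{proof}

\section{Flops, cyclic homology and the loop equations}\label{sec_flops}

We now specialize to a flop. After recalling the facts that we need, we show that the obstruction space for the loop equations vanishes. In this section $d$ is the differential of $W_0$, except where another potential is named.

\subsection{The noncommutative resolution}

The singularity $X$ is compound Du Val, and in particular a hypersurface. Let $U$ be its smooth locus. We use the following results.
\begin{itemize}
\item There is a tilting bundle on $Y$ whose sections form a maximal Cohen-Macaulay module $M=R\oplus\bigoplus_{i\in I}M_i$. It satisfies $\Ext^1_R(M,M)=0$, and $\Lambda=\End_R(M)$ is $3$-Calabi-Yau \cite{VdB1,Gin}. We identify $M$ with $\Lambda e$.
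\item There is a quiver with potential $(Q,W_0)$ and a quasi-isomorphism $(\Gamma,d)\to\Lambda$ \cite[Theorems A and B]{VdB2}. The quiver is symmetric, because the Euler form vanishes on sheaves supported on curves in $Y$.
\item The reduced periodic cyclic homology of $\Lambda$ vanishes \cite[\S9]{VdB2}. Since $HH_k(\Lambda)=0$ for $k>3$, it follows that $HC_3(\Lambda)=0$. Thus Connes' operator $B\colon HC_1(\Lambda)\to HH_2(\Lambda)$ is injective.
\item We have $H_k(\cN)=HC_k(\Lambda)$ for $k=0,1$. If $db=[f_1,f_2]$, then $b$ represents $\pm f_1\otimes f_2$. Cap product with the Calabi-Yau class gives $HH^{3-k}(\Lambda)\cong HH_k(\Lambda)$. On the resolution $\Gamma$ this duality pairs $a$ with $a^*$, and $B$ is the cyclic de Rham differential. Hence $Bw$ and $B\zeta$ correspond, up to sign, to the classes of $\theta_w$ and $\theta_\zeta$ \cite{Gin,VdB2}.
\end{itemize}

Over $U$ the algebras $\Lambda$ and $R$ are Morita equivalent. So Hochschild homology classes of $\Lambda$ restrict to differential forms on $U$, the operator $B$ becomes the de Rham differential, and the duality becomes contraction with a volume form. We conclude that there is a nowhere vanishing trivector field $\pi_0$ on $U$ with the following property. If $f_1,f_2,f_3\in\cR_0$ and $b\in\cR_1$ satisfies $db=[f_1,f_2]$, then in $R$
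\begin{equation}\label{eqn_pi0}
\theta_{f_3}(b)=\theta_b(f_3)=\pi_0(df_1,df_2,df_3).
\end{equation}

\subsection{A vanishing theorem}

\begin{lemma}\label{lem_vanish}\leavevmode
\begin{enumerate}
\item A class in $HH_1(\Lambda)$ whose restriction to $U$ is closed lies in $B(HH_0(\Lambda))$.
\item A closed $1$-form on $U$ is the differential of an element of $R$.
\item $H_1(\bar\cN)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $HH_2(\Lambda)\cong HH^1(\Lambda)$ is torsion-free. A derivation of $\Lambda$ whose class is torsion kills the center $R$. Over $U$ it is therefore the commutator with a unique traceless endomorphism of $M$. This endomorphism lies in $\Lambda$ by reflexivity, so the derivation is inner.

If $y\in HH_1(\Lambda)$ is closed on $U$, then $By$ is torsion, hence zero. Therefore $y$ maps to zero in $HC_1(\Lambda)$, and (1) follows from Connes' exact sequence.

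The module $\Omega^1_R$ has projective dimension one, hence depth two. So every $1$-form on $U$ comes from $\Omega^1_R=HH_1(R)$, and thus from $HH_1(\Lambda)$. Since every function on $U$ lies in $R$, (2) follows from (1).

By the same observation and (1), each class in $HH_1(\Lambda)$ is the sum of a class from $\Omega^1_R$ and a class in the image of $B$. Hence $HC_1(\Lambda)$ is spanned by elements $b\in\cR_1$ with $db=[f_1,f_2]$. In the exact sequence
\[ H_1(\cN(\cR))\to HC_1(\Lambda)\to H_1(\bar\cN)\to R\to HH_0(\Lambda) \]
the first map is therefore surjective. The last is injective, as one sees by restricting to $U$. This proves (3).
\end{proof}

\subsection{Solving the loop equations}

Recall that $w_1,\dots,w_n$ is a basis of $H_0(\bar\cN)=\bar\Lambda/[\bar\Lambda,\bar\Lambda]$. The following result contains Theorem \ref{thm_B}(1).

\begin{theorem}\label{thm_solve}
Let $W$ be a potential over $\cO$ that reduces to $W_0$, and let $x_1,\dots,x_n\in\m$. There is a unique $\m$-valued planar state with $\tau(w_j)=x_j$.
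\end{theorem}

\begin{proof}
Suppose that $\tau$ has been found modulo $\m^k$. Work modulo $\m^{k+1}$ and put $J=\m^k/\m^{k+1}$. Lift $\tau$ to any trace with $\tau(w_j)=x_j$, so that $L$ takes values in $J$. Adding a $J$-valued trace $\sigma$ changes $L$ by $\sigma\circ d$, where $d$ is the differential of $W_0$. Now $\bar\cN_0$ is the direct sum of $d\bar\cN_1$ and the span of the $w_j$. So there is a unique correction, provided that $L$ vanishes on the cycles of $\bar\cN_1$.

By Lemma \ref{lem_vanish}(3), these cycles have the form $dy$ with $y\in\Gamma_2$. Apply $\tau$ to the formula of Lemma \ref{lem_square}. The first sum gives zero, and the second lies in $J\m=0$. Hence $L(dy)=L(Dy)=\tau(D^2y)=0$.
\end{proof}

\section{The backreacted threefold}\label{sec_threefold}

Let $W$ and $\tau$ be as in Theorem \ref{thm_solve}. Modulo $\m$, the complex $(\cR,D)$ is a resolution of $R$. So it has no higher homology, and $R_\tau=H_0(\cR,D)$ is a flat deformation of $R$ as an associative algebra. In this section we make it commutative, give it a volume form and prove versality.

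\subsection{Commutativity}

Adding an element of $\cN_0(\cR)$ to $W$ does not affect the loop equations.

\begin{prop}\label{prop_comm}
There is an element of $\m\cN_0(\cR)$ whose addition to $W$ makes $R_\tau$ commutative.
\end{prop}

\begin{proof}
Suppose that $R_\tau$ is commutative modulo $\m^k$. Work modulo $\m^{k+1}$ and put $J=\m^k/\m^{k+1}$. The commutator is a bivector $\beta$ on $R$ with coefficients in $J$. On $U$ we may write $\beta=\pi_0(-,-,\alpha)$ for a $1$-form $\alpha$. We claim that $\alpha$ is closed.

Given $f_1,f_2\in\cR_0$, choose $b$ with $Db=[f_1,f_2]-r$, where $r\in J\cR_0$ represents $\beta(f_1,f_2)$. Modulo $\m$, the derivation $\theta_b$ induces the vector field $\xi=\pi_0(df_1,df_2,-)$, and $\beta(f_1,f_2)=\alpha(\xi)$. Define $b',r',\xi'$ likewise from a second pair $f_1',f_2'$. Lemma \ref{lem_gauge} gives $[\theta_b,D]=-\theta_r$. Applying this to $b'$ and passing to $R_\tau$, we find
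\[ \beta(\xi f_1',f_2')+\beta(f_1',\xi f_2')-\xi\beta(f_1',f_2')=-\xi'(\alpha(\xi)). \]
Since $\xi$ preserves $\pi_0$, the left-hand side is $-(\cL_\xi\alpha)(\xi')$. By Cartan's formula, $d\alpha(\xi,\xi')=0$. Such vector fields span the tangent bundle of $U$, which proves the claim.

By Lemma \ref{lem_vanish}(2), $\alpha=d\phi$ with $\phi\in J\cR_0$. Adding $\phi$ to $W$ adds $\theta_\phi(b)$ to $Db$, and by \eqref{eqn_pi0} this represents $\xi(\phi)=\beta(f_1,f_2)$. The new algebra is thus commutative modulo $\m^{k+1}$.
\end{proof}

From now on $W$ includes such a counterterm.

\subsection{The volume form}

For $f_1,f_2,f_3\in\cR_0$, choose $b\in\cR_1$ with $Db=[f_1,f_2]$, and consider
\begin{equation}\label{eqn_pi}
\theta_b(f_3)=\theta_{f_3}(b)\in R_\tau.
\end{equation}
By Lemma \ref{lem_gauge}, $\theta_b$ commutes with $D$, so this is a derivation in the class of $f_3$. By Theorem \ref{thm_A} applied to $W+\epsilon f_3$, the derivation $\theta_{f_3}$ anticommutes with $D$. As $b$ is unique up to a boundary, \eqref{eqn_pi} does not depend on it. It vanishes if $f_1$ or $f_2$ is a boundary, since $b$ can then be taken to be a commutator. Finally, it is a derivation in $f_1$ and in $f_2$, because $\theta_{f_3}$ is $\cR_0$-bilinear.

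\begin{defi}
Let $\pi$ be the relative trivector on $R_\tau$ obtained by antisymmetrizing \eqref{eqn_pi}. It reduces to $\pi_0$, so it generates the dual of the relative canonical module. The \emph{volume form} is $\Omega=\pi^{-1}$.
\end{defi}

The next lemma gives a criterion for a variation of the gauge theory to leave the geometry unchanged up to scale. A derivation of $\cO$ acts on $\Gamma$, $W$ and $\tau$ through their coefficients.

\begin{lemma}\label{lem_lift}
Let $v$ be a derivation of $\cO$, let $c\in\CC$ and let $\zeta\in\cN_1$. Put
\[ w=vW-cW-\Dc\zeta,\qquad\sigma=v\tau-c\tau+\tau\circ\theta_\zeta. \]
Suppose that $w$ is the sum of an element $\phi\in\cR_0$ and a linear combination of idempotents of $\Gamma_0$. Suppose also that $\sigma$ vanishes on elements representing a basis of $\bar\Lambda/[\bar\Lambda,\bar\Lambda]$. Then $\sigma=0$, and $v$ lifts to a derivation $\tilde v$ of $R_\tau$ with $\cL_{\tilde v}\Omega=c\,\Omega$.
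\end{lemma}

\begin{proof}
The pair $(w,\sigma)$ satisfies \eqref{eqn_linear}. Indeed $(vW,v\tau)$ does by differentiation, $(W,\tau)$ does because the loop equations are homogeneous, and the third term does by Lemma \ref{lem_gauge}. Any derivation sends an idempotent to a commutator, so idempotents have zero cyclic derivatives. It follows that $\tau(\theta_\eta w)=0$ for all $\eta$, and hence that $\sigma\circ\Dc=0$. By Nakayama's lemma $\bar\cN_0$ is spanned by $\Dc\cN_1$ and the given elements, so $\sigma=0$.

On $\cR_1$ we have $D=\theta_W-\Delta_\tau$. Therefore $\tilde v=v-\theta_\zeta$ satisfies
\[ [\tilde v,D]=cD+\theta_\phi\qquad\text{on }\cR_1. \]
Apply this to $b$ with $Db=[f_1,f_2]$. Since $R_\tau$ is commutative, we get $\theta_b(\phi)=0$ in $R_\tau$. By \eqref{eqn_pi0} and induction on powers of $\m$, the class of $\phi$ is constant. So $\phi$ is a multiple of $e$ plus $D\zeta'$ for some $\zeta'\in\cR_1$. Replacing $\zeta$ by $\zeta+\zeta'$, we may assume that $[\tilde v,D]=cD$ on $\cR_1$.

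Then $\tilde v$ descends to $R_\tau$. We have $[\tilde v,\theta_b]=\theta_{\tilde vb}$ by \eqref{eqn_necklace}, and
\[ D(\tilde vb+cb)=[\tilde vf_1,f_2]+[f_1,\tilde vf_2]. \]
These two identities give $\cL_{\tilde v}\pi=-c\pi$.
\end{proof}

\subsection{Versality}\label{sec_versal}

In a geometric transition the exceptional curves disappear. Algebraically, the planar state is the obstruction to deforming the module $M$.

\begin{lemma}\label{lem_obs}
There is an isomorphism of $\Lambda$-bimodules $\Ext^2_R(M,M)\cong\bar\Lambda^*$ with the following property. Suppose that $\tau$ takes values in an ideal $J$ with $J\m=0$, so that it is a $J$-valued trace on $\bar\Lambda$. Then the obstruction to extending the module $H_0(\Gamma e,d)$ from $\cO/J$ to a flat deformation of $M$ over $R_\tau$ is $\tau\in\bar\Lambda^*\otimes J$.
\end{lemma}

\begin{proof}
The right $\cR$-module $\Gamma e$ is free on the paths that meet $0$ only at their end, and it resolves $M$. The operator $D$ lifts its differential compatibly with the Leibniz rule. So the obstruction is represented by $D^2$. By Lemma \ref{lem_square} this is, up to sign,
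\[ \kappa(y)=\sum_{y=pt_iq}\tau(p)q. \]

Put $\bar\Gamma=\Gamma/\Gamma e\Gamma$. We have $\Gamma e\otimes_\cR e\Gamma=\Gamma e\Gamma$, whose homology is $\Tor^R_*(\Lambda e,e\Lambda)$. Hence the homology of $\bar\Gamma$ is supported at the singular point and is finite-dimensional in each degree. For a finite-dimensional right $\Lambda$-module $V$, the Calabi-Yau property says that $\Ext^k_\Gamma(V,\Gamma)$ is $V^*$ for $k=3$ and is zero otherwise. We obtain bimodule isomorphisms
\[ \Ext^2_R(M,M)=\Ext^2_\Gamma(\Gamma e\Gamma,\Gamma)\cong\Ext^3_\Gamma(\bar\Gamma,\Gamma)\cong\Ext^3_\Gamma(\bar\Lambda,\Gamma)\cong\bar\Lambda^*. \]

To follow $\kappa$ through them, let $T$ be the span of the letters. A right module $V$ has the standard resolution
\begin{equation}\label{eqn_standard}
0\to V\otimes T\otimes\Gamma\to V\otimes\Gamma\to V\to0,
\end{equation}
with tensor products over the vertex idempotents. In it, a functional $\tau$ on $V$ corresponds to the cocycle that sends $p\otimes t_i\otimes q$ to $\tau(p)q$ and vanishes on the other letters. Take $V=\bar\Gamma$. The sequence $0\to\Gamma e\Gamma\to\Gamma\to\bar\Gamma\to0$ maps to \eqref{eqn_standard}, by $y\mapsto\pm\sum_{y=pzq}p\otimes z\otimes q$ on the first term. Our cocycle pulls back to $\pm\kappa$, and we absorb the sign in the isomorphism.
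\end{proof}

For the rest of the paper, $\cO=\CC[[g,x]]$, the potential is $W_0+\sum g_jw_j$ plus a counterterm, and $\tau(w_j)=x_j$. The \emph{constant couplings} $g_1,\dots,g_\rho$ do not enter $D$, and we take the counterterm to be independent of them.

\begin{proof}[Proof of Theorem \ref{thm_B}]
Only (3) remains. Since $\cO$ is smooth, it suffices to show that the Kodaira-Spencer map is surjective. Let $R_\epsilon$ be a commutative first-order deformation of $R$.

The obstruction to lifting $M$ to $R_\epsilon$ lies in the image of $HH^2(R)\to\Ext^2_R(M,M)$. It therefore commutes with $\Lambda$, and so it is a trace on $\bar\Lambda$. By Lemma \ref{lem_obs}, we can make it vanish by subtracting the Kodaira-Spencer class of a combination of the $\partial/\partial x_j$.

Now $M$ lifts. As $\Ext^1_R(M,M)=0$, the endomorphism algebra of the lift is a deformation of $\Lambda$, with corner algebra $R_\epsilon$. Its class in $HH^2(\Lambda)\cong HH_1(\Lambda)$ vanishes on $U$, because $R_\epsilon$ is locally trivial there. By Lemma \ref{lem_vanish}(1), it is the class of $\theta_w$ for some $w\in\cN_0$. After subtracting a boundary and the class of a combination of the $\partial/\partial g_j$, we may assume that $w\in\cR_0$. Commutativity and \eqref{eqn_pi0} then force the class of $w$ in $R$ to be constant, so the remaining deformation is trivial.
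\end{proof}

\section{Matrix integrals and vanishing cycles}\label{sec_nodes}

We now pass to generic couplings, where the matrix integral has a Feynman expansion and the threefold has nodes. Let $Z\subset\Spec\cO$ be the locus $x=0$, on which $\tau=0$, and let $K$ be an algebraic closure of the fraction field of $\CC[[g]]$. Over $Z$, the Ginzburg algebra resolves a flat deformation of $\Lambda$. Since $M$ is rigid, this is the endomorphism algebra of a rigid deformation of $M$. A subscript $K$ denotes extension of scalars from $Z$ to $K$.

\subsection{The nodal fibers}

\begin{prop}\label{prop_nodes}
The singularities of $\Spec R_K$ are exactly $n$ nodes. We have $\bar\Lambda_K=\prod_{k=1}^n\End(V_k)$, with $V_k$ supported at the $k$th node, and the matrix $(\tr_{V_k}w_j)$ is invertible. The Milnor number of $X$ is $2n-\rho$, and the radical of the intersection form has dimension $\rho$.
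\end{prop}

\begin{proof}
By Friedman \cite[pp.~678--679]{Fri}, see also \cite[\S4]{FL}, $Y$ has a one-parameter deformation whose general member contracts to a threefold with only nodes. The tilting bundle extends over this deformation, so $M$ extends over the contracted family. By versality that family is induced by a formal arc in $\Spec\cO$. The arc lies in $Z$: lifts of $M$ are unique up to isomorphism, and by Lemma \ref{lem_obs} a nonzero leading term of $\tau$ would obstruct them. Having only nodes is an open condition, so $\Spec R_K$ has only nodes.

At a node, the indecomposable maximal Cohen-Macaulay modules are the free module and two modules of rank one, and a rigid module cannot contain both of the latter. The module $M_K$ contains one of them, because the simple $\Lambda_K$-modules have finite projective dimension. So each node contributes one matrix algebra to $\bar\Lambda_K$, and smooth points contribute nothing. By Lemma \ref{lem_vanish}(3), the module $H_0(\bar\cN)$ over $\CC[[g]]$ is free on the $w_j$. Hence there are $n$ factors, and the matrix of traces is invertible. The same count applies along the arc.

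The Milnor fiber is thus obtained from a deformation of $Y$ by replacing $n$ two-spheres with three-spheres. Its Euler characteristic is $1+\rho-2n$, which gives the Milnor number. The radical is $H_3$ of the link, which is isomorphic to $H^2(Y)=\CC^\rho$.
\end{proof}

\begin{rem}
For an irreducible curve, the equality between $\dim HH_0(\bar\Lambda)$ and the number of nodes was observed in examples by Hua and Toda \cite{HT} and proved by Karmazyn and Pan \cite{KP}; see also \cite{Bi}. For the formula for the Milnor number, compare \cite{FL}.
\end{rem}

\subsection{Completion at the nodes}\label{sec_complete}

Let $\hat\Gamma$ be the completion of the path algebra over $K$, on the same letters as before, at the annihilator of the simple $\Lambda_K$-modules supported at the nodes. It is Morita equivalent to a completed path algebra. The arrows act topologically nilpotently on a lattice in any iterated extension of these modules, so $\Gamma$ maps to $\hat\Gamma$. The algebra $H_0(\hat\Gamma)$ is the completion $\hat\Lambda$ of $\Lambda_K$ at the nodes.

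\begin{lemma}
The map $\hat\Gamma\to\hat\Lambda$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $V$ be a simple $\hat\Lambda$-module. By \eqref{eqn_standard}, $V\otimes^{\mathbb L}_{\hat\Gamma}\hat\Lambda$ is the cone of $V\otimes T\otimes\hat\Lambda\to V\otimes\hat\Lambda$. The same cone with $\Lambda_K$ in place of $\hat\Lambda$ resolves $V$, because $\Gamma$ is a resolution over $Z$. Completion is flat, so $V\otimes^{\mathbb L}_{\hat\Gamma}\hat\Lambda=V$. If $H$ is the first nonzero higher homology group of $\hat\Gamma$, it follows that $V\otimes_{\hat\Lambda}H=0$ for every $V$. This contradicts Nakayama's lemma.
\end{proof}

The identities of Section \ref{sec_planar} extend by continuity to any planar state that is continuous on $\hat\Gamma$. By the lemma, the resulting backreacted algebra is flat, and so it is the product of the completions of $R_\tau$ at the nodes. Lemmas \ref{lem_lift} and \ref{lem_obs} hold for $\hat\Gamma$ with the same proofs. The one change is that the function $\phi$ in Lemma \ref{lem_lift} is now constant on each factor, so that it is again a combination of idempotents and a boundary.

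Choose idempotents $\varepsilon_k\in\hat\Gamma_0$ that act with rank one on $V_k$ and as zero on the other simple modules. They represent a basis of $\bar\Lambda_K/[\bar\Lambda_K,\bar\Lambda_K]$.

\subsection{The 't~Hooft expansion}

We recall the formal expansion of \eqref{eqn_model} \cite{tH,DGKV}. The representation $\bigoplus V_k\otimes K^{N_k}$ is a critical point of $\tr W$. Its Hessian is nondegenerate transverse to the orbit, because $\bar\Lambda_K$ is semisimple. A slice to the orbit, and a complement to the Lie algebra of the stabilizer, can each be taken of the form $\bigoplus_{k,l}E_{kl}\otimes\Hom(K^{N_k},K^{N_l})$, with $E_{kl}$ independent of the ranks. So the fields and the Faddeev-Popov ghosts are matrices with a single-trace action, and the Feynman diagrams are ribbon graphs with faces weighted by the $N_k$.

Put $S_k=\hbar N_k$. Let $\mathbf d_k$ be the dimension vector of $V_k$, and let $\chi$ be the value on $\sum S_k\mathbf d_k$ of the Tits form $\sum_id_i^2-\sum_{a\colon i\to j}d_id_j$ of $Q_I$. Up to terms of higher genus,
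\[ \log\mathcal Z=\hbar^{-2}\big(F-\tfrac12\chi\log\hbar\big),\qquad
F=\tfrac12\sum_kS_k^2\log S_k-\sum_kS_k\tr_{V_k}W+\cdots. \]
The logarithms come from the volume of the stabilizer and the Gaussian normalization. The omitted terms form a power series of order at least two in $S$, made of the one-loop determinants and the connected planar graphs. This defines the \emph{planar free energy} $F$. We write $\Pi_k=\partial F/\partial S_k$.

The planar limit of $\hbar\langle\tr-\rangle$ is a trace with values in $K[[S]]$, equal to $\sum S_k\tr_{V_k}$ to first order. It satisfies \eqref{eqn_loop}, by integration by parts and planar factorization. By Proposition \ref{prop_nodes}, its values on the $w_j$ define an isomorphism $K[[x]]\cong K[[S]]$. Under this isomorphism it is our state $\tau$, by the uniqueness argument of Theorem \ref{thm_solve}.

Each Taylor coefficient of $\tau$ involves finitely many derivatives at the critical point, so $\tau$ is continuous on $\hat\Gamma$. We need three further properties:
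\begin{gather}
\tau(\varepsilon_k)=S_k,\label{eqn_filling}\\
dF=\sum_k\Pi_k\,dS_k-\sum_jx_j\,dg_j,\label{eqn_dF}\\
\sum_kS_k\Pi_k-\tau(W)=2F+\tfrac12\chi.\label{eqn_scaling}
\end{gather}
The first holds because $\tr\varepsilon_k$ is identically $N_k$ near the critical point. The second is differentiation under the integral sign. The third says that $\mathcal Z$ depends only on $W/\hbar$ and the $N_k$.

\subsection{Periods}\label{sec_periods}

By versality, there are coordinates on $\cO$ in which our family is the completion of an analytic versal deformation of $X$. We use the following classical facts about such a family \cite{Bri,Loo}.
\begin{itemize}
\item The discriminant $\disc=0$ is irreducible. The vanishing cycles span the homology $H_3$ of the Milnor fiber and are conjugate up to sign. Their transvections generate the monodromy group.
\item Relative volume forms modulo exact forms make up a free module $\cH$, the Brieskorn lattice, which computes $H^3$ away from the discriminant. Its Gauss-Manin connection $\nabla$ is regular singular. Its completion is the same quotient of formal forms, so $\Omega$ has a class in $\cH\otimes\cO$.
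\end{itemize}

The fibers with $n$ nodes form a stratum of codimension $n$, so $Z$ is the completion of a component of its closure. At a general point of this component, the discriminant has $n$ transverse branches $s_k=0$, with vanishing cycles $A_k$. For a convergent form $\omega$, the period over $A_k$ is holomorphic and divisible by $s_k$, and
\begin{equation}\label{eqn_PL}
\int_\gamma\omega=\frac1{2\pi i}\sum_k\langle\gamma,A_k\rangle\Big(\int_{A_k}\omega\Big)\log s_k+\text{holomorphic}.
\end{equation}
This is the Picard-Lefschetz formula, and it fixes our sign for the intersection form.

We expand these functions in the directions normal to $Z$, and define the periods of formal forms by $\cO$-linearity. The coefficients satisfy a linear differential system over $K$. We regard them, and the logarithms of one-loop determinants in $F$, as elements of a Picard-Vessiot extension $K'$ of $K$, whose field of constants is $\CC$. Theorem \ref{thm_C} is an identity in $K'[[S]][\log S_1,\dots,\log S_n]$.

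\begin{theorem}\label{thm_Aperiods}
There are nonzero constants $c_k\in\CC$ such that $\int_{A_k}\Omega=c_kS_k$.
\end{theorem}

\begin{proof}
Let $v$ be a derivation of $K[[S]]$ with $vS_k=cS_k$ for all $k$. We apply Lemma \ref{lem_lift} to $\hat\Gamma$. By Nakayama's lemma we can choose $\zeta$ so that $vW-cW-\Dc\zeta$ is a combination of the $\varepsilon_k$ and of cycles through $0$. Since $v\varepsilon_k$ and $\theta_\zeta\varepsilon_k$ are commutators, \eqref{eqn_filling} gives
\[ \sigma(\varepsilon_k)=vS_k-cS_k=0. \]
So $v$ lifts to the completion at each node, with $\cL_{\tilde v}\Omega=c\,\Omega$. The period $a_k=\int_{A_k}\Omega$ depends only on the class of $\Omega$ in the Brieskorn lattice of the $k$th node. Therefore $va_k=ca_k$.

Taking $v=\partial/\partial g_j$ at fixed $S$ shows that $a_k$ is independent of $g$. Taking $v=\sum S_l\,\partial/\partial S_l$ shows that it is linear in $S$. Thus $a_k=\sum_lc_{kl}S_l$ with $c_{kl}\in\CC$.

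Now $a_k$ is a unit times $s_k$, so $c_{kl}\neq0$ exactly when $S_l$ smooths the $k$th node to first order. A nonfree maximal Cohen-Macaulay module on a node does not extend over a first-order smoothing, the obstruction being its periodicity class. Hence $c_{kl}\neq0$ exactly when $M_K$ is obstructed at the $k$th node in the direction $S_l$. By Lemma \ref{lem_obs} that obstruction is $\tr_{V_l}$, which is nonzero and supported at the $l$th node.
\end{proof}

\section{Special geometry in the large $N$ limit}\label{sec_special}

It remains to compute the other periods. If $n=\rho$, the intersection form vanishes by Proposition \ref{prop_nodes}. The monodromy is then trivial, so $H_3$ is spanned by a single vanishing cycle and Theorem \ref{thm_C} is Theorem \ref{thm_Aperiods}. We therefore assume that $n>\rho$. No vanishing cycle then lies in the radical.

\subsection{The Poisson bracket and the intersection form}

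Since the coordinates $g,x$ are only formal, we need a lemma before we can use monodromy.

\begin{lemma}\label{lem_descent}
A $\nabla$-stable subspace of $\bigwedge^2\cH\otimes\Frac\cO$ is defined by a monodromy-invariant subspace of $\bigwedge^2H^3$.
\end{lemma}

\begin{proof}
Its top exterior power is a $\nabla$-stable line. Choose a generator $\psi$ of this line whose coordinates are coprime elements of $\cO$. Then $\nabla\psi=\eta\otimes\psi$ for a closed form $\eta$ with poles only along $\disc=0$. The connection is regular, with unipotent monodromy around a general point of the discriminant. So $\eta$ has a logarithmic pole there, with an integer residue $r$. The form $\eta-r\,d\log\disc$ is regular and closed, hence exact. After multiplying $\psi$ by a unit and a power of $\disc$, we may assume that it is flat.

On a line through the origin that is not contained in the discriminant, $\psi$ is a formal solution of a regular singular equation, and so it converges. By Hartogs' theorem, a formal power series that converges on an open set of lines is convergent. Hence $\psi$ is a flat meromorphic section, that is, a monodromy-invariant decomposable tensor. It defines the required subspace.
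\end{proof}

Give $\cO$ the Poisson bracket for which $g_j,x_j$ are conjugate pairs. Differentiating \eqref{eqn_dF} gives
\[ \sum_jdx_j\wedge dg_j=\sum_kd\Pi_k\wedge dS_k. \]
So $S_k,\Pi_k$ are also Darboux coordinates. In particular,
\begin{equation}\label{eqn_darboux}
\{S_k,S_l\}=0,\qquad\{S_k,-\}=\partial/\partial\Pi_k.
\end{equation}

\begin{prop}\label{prop_poisson}
There is an element $h\in\cO$ such that for all cycles $\gamma$ and $\gamma'$,
\[ \Big\{\int_{\gamma'}\Omega,\int_\gamma\Omega\Big\}=h\,\langle\gamma,\gamma'\rangle. \]
\end{prop}

\begin{proof}
The left-hand side is the value on $\gamma'\wedge\gamma$ of
\[ P=\sum_j\nabla_{\partial/\partial g_j}\Omega\wedge\nabla_{\partial/\partial x_j}\Omega\in\textstyle\bigwedge^2\cH\otimes\cO[\disc^{-1}]. \]
Let $A\subset H_3$ be the span of the $A_k$. It is isotropic, and it has dimension $n$ by Theorem \ref{thm_Aperiods}. By Proposition \ref{prop_nodes} it is therefore maximal isotropic. By Theorem \ref{thm_Aperiods} and \eqref{eqn_darboux}, $P$ vanishes on $\bigwedge^2A$. So do all its covariant derivatives, since the $A_k$ are flat. By Lemma \ref{lem_descent}, $P$ and its derivatives span a monodromy-invariant space of skew forms on $H_3$, all of which vanish on $A$.

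The monodromy group is generated by transvections in conjugate vectors that span $H_3$. It is therefore Zariski dense in the symplectic group of $H_3$ modulo the radical \cite[5.10--5.11]{Del}. That group is transitive on maximal isotropic subspaces, so our forms vanish on all of them. They therefore vanish on every pair of cycles with zero intersection number, and such a form is a multiple of the intersection form. This proves the identity with $h\in\cO[\disc^{-1}]$.

Taking $\gamma'=A_k$ gives
\begin{equation}\label{eqn_flow}
\frac\partial{\partial\Pi_k}\int_\gamma\Omega=h\,\frac{\langle\gamma,A_k\rangle}{c_k}.
\end{equation}
By \eqref{eqn_PL} and Theorem \ref{thm_Aperiods}, the left-hand side is a power series in $S$. So $h$ has no pole along the branches of the discriminant through $Z$. As the discriminant is irreducible, $h\in\cO$.
\end{proof}

\subsection{Scaling}

Rescaling $W$ and $\tau$ together rescales $\Omega$. We now realize this symmetry on $\cO$.

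\begin{lemma}\label{lem_euler}
There is a derivation $E$ of $\cO$ with
\[ \nabla_E\Omega=\Omega,\qquad ES_k=S_k,\qquad E\Pi_k=\Pi_k+\tfrac12\,\partial\chi/\partial S_k. \]
\end{lemma}

\begin{proof}
By Nakayama's lemma, $W+\Dc\zeta\equiv\sum\lambda_jw_j$ modulo $\cN_0(\cR)$, for some $\zeta\in\cN_1$ and $\lambda_j\in\cO$. Define $E$ by
\[ Eg_j=\lambda_j,\qquad Ex_j=x_j-\tau(\theta_\zeta w_j). \]
Lemma \ref{lem_lift} applies with $v=E$ and $c=1$. It gives $\nabla_E\Omega=\Omega$ and $E\tau=\tau-\tau\circ\theta_\zeta$. Evaluating the latter on $\varepsilon_k$ gives $ES_k=S_k$.

Let $\sigma_k=\partial\tau/\partial S_k$ at fixed $g$. It vanishes on $\Dc\cN_1$ by \eqref{eqn_linear}, and $\partial\Pi_k/\partial g_j=-\sigma_k(w_j)$ by \eqref{eqn_dF}. Hence
\[ E\Pi_k=-\sigma_k(W)+\sum_lS_l\frac{\partial\Pi_k}{\partial S_l}. \]
Differentiating \eqref{eqn_scaling} with respect to $S_k$ now gives the last formula.
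\end{proof}

\begin{prop}
The function $h$ is constant.
\end{prop}

\begin{proof}
By Lemma \ref{lem_euler}, $[\partial/\partial\Pi_k,E]=\partial/\partial\Pi_k$. So \eqref{eqn_flow} implies that $Eh=0$.

Suppose that $n-\rho\geq2$. By \eqref{eqn_flow}, the form $h\sum_k\langle\gamma,A_k\rangle c_k^{-1}d\Pi_k$ is closed at fixed $S$. As $\gamma$ varies, the vectors $(\langle\gamma,A_k\rangle)_k$ span a space of dimension $n-\rho$. So at fixed $S$, the form $dh$ has zero wedge product with two independent forms, and it vanishes. Thus $h\in\CC[[S]]$, and $Eh=0$ shows that $h$ is constant.

Suppose that $n-\rho=1$. The family then depends on the single coupling $g=g_n$, and
\[ E=\sum_kS_k\frac\partial{\partial S_k}+\big(\lambda(g)+O(S)\big)\frac\partial{\partial g} \]
on functions independent of the constant couplings. Choose a nontrivial relation $\sum r_k\mathbf d_k=0$, and consider the Puiseux series
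\[ p(g)=\sum_kr_k\tr_{V_k}W=-\sum_kr_k\Pi_k\big|_{S=0}. \]
It has positive order, because nontrivial cycles act topologically nilpotently on the $V_k$. It is nonzero, because $p'=\sum r_k\tr_{V_k}w_n\neq0$ by Proposition \ref{prop_nodes}. Since $\partial\chi/\partial S_k$ depends linearly on $\mathbf d_k$, Lemma \ref{lem_euler} gives $\lambda p'=p$.

If $h$ is not constant, let $u(g)$ be a nonzero Taylor coefficient of $h-h(0)$ of the lowest degree $m$ in $S$. From $Eh=0$ we get $\lambda u'+mu=0$, so $u$ is a nonzero multiple of $p^{-m}$. If $m=0$, this contradicts $u(0)=0$. If $m>0$, then $u$ has negative order. But $h\in\CC[[g,x]]$, and $x_j=\sum S_k\tr_{V_k}w_j+O(S^2)$ has linear coefficients integral over $\CC[[g]]$. So $u$ has nonnegative order, which is again a contradiction.
\end{proof}

\subsection{The periods and the planar free energy}

\begin{proof}[Proof of Theorem \ref{thm_C}]
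Fix $\gamma$ and put $m_k=\langle\gamma,A_k\rangle$. Since $h$ is constant, \eqref{eqn_flow} says that
\[ \ell=\int_\gamma\Omega-h\sum_k\frac{m_k}{c_k}\Pi_k \]
depends only on $S$. The period is independent of the constant couplings, while the derivatives of $\Pi_k$ with respect to them form the vector $-\mathbf d_k$. Hence $h\sum m_kc_k^{-1}\mathbf d_k=0$. The terms involving $\chi$ in Lemma \ref{lem_euler} therefore cancel, and
\[ \sum_kS_k\frac{\partial\ell}{\partial S_k}=E\ell=\ell. \]
On the other hand, \eqref{eqn_PL} and the definition of $F$ give
\[ \ell=\sum_km_k\Big(\frac{c_k}{2\pi i}-\frac h{c_k}\Big)S_k\log S_k+(\text{a power series in }S). \]
Such an expression is homogeneous of degree one only if the logarithmic terms vanish and the power series is linear.

For each $k$ there is a cycle $\gamma$ with $m_k\neq0$, so $c_k^2=2\pi i\,h$ for all $k$. After reversing some orientations, the $c_k$ have a common value $c$. Multiplying $\Omega$ by $2\pi i/c$ now gives both formulas of the theorem.
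\end{proof}

\begin{rem}
The theorem solves the planar model in the sense proposed in \cite{Fer}. Inverting the periods $\int_{A_k}\Omega=2\pi iS_k$ of the backreacted threefold gives the $n$ expectation values $x_j$ as functions of the couplings and filling fractions. By Theorem \ref{thm_solve}, these determine the planar expectation value of every word in the matrices.
\end{rem}

\end{document}
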